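\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}

\title{A short proof of Borg's theorem on cross-intersecting\\ subfamilies of hereditary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Borg determined the structure of the non-empty cross-$t$-intersecting pairs of largest total size in levels $r$ and $s$ of a hereditary family whose maximal sets have size at least an explicit number $c(r,s,t)$. We give a self-contained one-page proof, with the same $c(r,s,t)$, based on a single exchange. In a separate section we show that $c(r,s,t)$, which is in general exponential in $r$, can be replaced by $2r+2s-t$.
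\end{abstract}

\section{Introduction}

All sets and families are finite. A non-empty family $\cH$ is \emph{hereditary} if it contains all subsets of its members. Its inclusion-maximal members are its \emph{bases}, and $\mu(\cH)$ is the size of a smallest base. For a family $\cF$, write
\[
\cF^{(k)}=\{F\in\cF:|F|=k\},\qquad \cF(T)=\{F\in\cF:T\subseteq F\}.
\]
Two sets \emph{$t$-intersect} if they have at least $t$ common elements.

Fix integers $1\le t\le r\le s$ and a hereditary family $\cH$. Call a pair $(\cA,\cB)$ \emph{admissible} if $\emptyset\ne\cA\subseteq\cH^{(r)}$, $\emptyset\ne\cB\subseteq\cH^{(s)}$, and every member of $\cA$ $t$-intersects every member of $\cB$. Call it \emph{optimal} if it maximizes $|\cA|+|\cB|$ among admissible pairs. Put
\[
N(I)=\{B\in\cH^{(s)}:|B\cap I|\ge t\}
\]
and
\[
c(r,s,t)=r+(s-t)K,\qquad\text{where }
K=\max\left\{2\binom st,\ 2^r(r-t)\binom rt+1\right\}.
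\]

\begin{theorem}[Borg \cite{B19}]\label{main}
Let $\mu(\cH)\ge c(r,s,t)$ and let $(\cA,\cB)$ be optimal. Then there is $I\in\cH$ with $t\le|I|\le r$ such that either $(\cA,\cB)=(\cH^{(r)}(I),N(I))$, or $r=s$, $|I|>t$ and $(\cA,\cB)=(N(I),\cH^{(r)}(I))$.
\end{theorem}

\paragraph{Previous work.}
For power sets, the problem was treated by Hilton and Milner \cite{HM} ($t=1$, $r=s$), Frankl and Tokushige \cite{FT} ($t=1$), and Wang and Zhang \cite{WZ} (general $t$). For $t=1$ and $\mu(\cH)\ge r+s$, Borg \cite{B10} conjectured that some optimal pair has the above form, and proved this for compressed $\cH$.

For general $\cH$, the proof in \cite{B19} is the only earlier proof of Theorem~\ref{main} that I know, and $c(r,s,t)$ is the best earlier threshold that I know. That proof uses eight lemmas and a numerical proposition. It splits according to whether $I=\bigcap_{A\in\cA}A$ has at least $t$ elements. If it does, $\cB$ is partitioned by its traces on $I$, the parts are bounded in auxiliary hereditary families, and the bounds are summed. If it does not, $|\cA|$ and $|\cB|$ are compared with a largest star, in three subcases.

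\paragraph{What is new.}
Section~\ref{short} contains a complete proof of Theorem~\ref{main} that quotes no other result. If some $B\in\cB$ does not $t$-intersect $I$, we take the $t$-subset $T$ of $B$ that lies in the most members of $\cA$, and make the exchange
\[
(\cA,\cB)\ \longrightarrow\ \bigl(\cA(T),\ \cB\cup\cH^{(s)}(T)\bigr).
\]
Choosing $T$ inside $B$ ensures that $T\not\subseteq I$, whatever the size of $I$. This removes the main case distinction. The exchange keeps all of $\cB$, so we never have to partition $\cB$ or estimate its size. What remains is elementary counting of sets containing $T$. These counts are standard: \eqref{lym} below is Sperner's double count, used for hereditary families in \cite{B09}, and the pigeonhole step and the idea of \eqref{cover} also appear in \cite{B19}.

Section~\ref{linear} is not needed for Theorem~\ref{main}. It uses a different argument to prove the following strengthening.

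\begin{theorem}\label{lin}
The conclusion of Theorem~\ref{main} holds whenever $\mu(\cH)\ge 2r+2s-t$.
\end{theorem}

For $s>t$ this is best possible up to a factor of $3$. Indeed, in the power set of an $(r+s-t)$-set the two full levels form the optimal pair, so the conclusion fails. The case $s=t$ is trivial.

\section{Proof of Theorem~\ref{main}}\label{short}

\paragraph{Reduction.}
Write $\mu=\mu(\cH)$. If $r=s$, we may assume that $|\cA|\le|\cB|$. This is because the conclusion is then symmetric in $\cA$ and $\cB$: when $|I|=t$ we have $N(I)=\cH^{(r)}(I)$.

Let $I=\bigcap_{A\in\cA}A$, so that $I\in\cH$ and $|I|\le r$. It suffices to prove that
\begin{equation}\label{goal}
|B\cap I|\ge t\quad\text{for every }B\in\cB. \tag{$*$}
\end{equation}
Indeed, then $|I|\ge t$, $\cA\subseteq\cH^{(r)}(I)$ and $\cB\subseteq N(I)$. The pair $(\cH^{(r)}(I),N(I))$ is admissible, so both inclusions are equalities by optimality.

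If $s=t$, every member of $\cA$ equals every member of $\cB$, and \eqref{goal} holds. So let $s>t$. Then $\binom st\ge s$, and hence $\mu\ge 2s$.

\paragraph{The set $T$.}
Suppose that some $B\in\cB$ has $|B\cap I|<t$. Every member of $\cA$ contains a $t$-subset of $B$, so there is a $t$-set $T\subseteq B$ with
\[
|\cA|\le\binom st|\cA(T)|.
\]
Since $T\not\subseteq I$, some $A'\in\cA$ does not contain $T$. Put $h_k=|\cH^{(k)}(T)|$. As $T\subseteq B$, we have $h_k>0$ for $t\le k\le s$.

\paragraph{Two counts.}
A member of $\cH^{(k)}(T)$ lies in a base, and therefore in at least $\mu-k$ members of $\cH^{(k+1)}(T)$. A member of $\cH^{(k+1)}(T)$ contains exactly $k+1-t$ members of $\cH^{(k)}(T)$. Thus
\begin{equation}\label{lym}
(\mu-k)h_k\le(k+1-t)h_{k+1}\qquad(t\le k<s).
\end{equation}
In particular $h_t\le\dots\le h_s$, since $\mu\ge2s$.

Let $R$ be an $r$-set not containing $T$. A member of $\cH^{(s)}(T)$ that $t$-intersects $R$ contains an element of $R\setminus T$, and deleting that element leaves a member of $\cH^{(s-1)}(T)$. Thus
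\begin{equation}\label{cover}
|\cH^{(s)}(T)\cap N(R)|\le r h_{s-1}.
\end{equation}
Taking $R=A'$ gives $|\cB(T)|\le rh_{s-1}$.

\paragraph{The exchange.}
The pair $(\cA(T),\,\cB\cup\cH^{(s)}(T))$ is admissible. In passing to it we gain $h_s-|\cB(T)|$ sets and lose $|\cA|-|\cA(T)|$ sets. By optimality,
\begin{equation}\label{exch}
h_s\le|\cA|-|\cA(T)|+|\cB(T)|\le\left(\binom st-1\right)|\cA(T)|+rh_{s-1}.
\end{equation}

If $r<s$, then $|\cA(T)|\le h_r\le h_{s-1}$. Since $r\le\binom st$, \eqref{exch} gives $h_s\le\bigl(2\binom st-1\bigr)h_{s-1}$.

If $r=s$, then some $B'\in\cB$ does not contain $T$. Otherwise optimality would give $\cB\subseteq\cH^{(r)}(T)\subseteq\cA\setminus\{A'\}$, contrary to $|\cA|\le|\cB|$. Taking $R=B'$ in \eqref{cover} gives $|\cA(T)|\le rh_{s-1}$, so \eqref{exch} gives $h_s\le r\binom rt h_{s-1}$.

In both cases $h_s\le(K-1)h_{s-1}$. Now \eqref{lym} with $k=s-1$ yields
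\[
\mu\le s-1+(s-t)(K-1)=t-1+(s-t)K<c(r,s,t),
\]
a contradiction. This proves \eqref{goal} and the theorem. \qed

\medskip
The two alternatives in the theorem are mutually exclusive, as noted in \cite{B19}. If $r=s$ and $|I|>t$, a base containing $I$ has an $r$-subset that misses exactly one element of $I$, so $N(I)\ne\cH^{(r)}(I)$.

\section{Supplement: a linear threshold}\label{linear}

For a family $\cF$ and sets $X\subseteq U$, put
\[
\cF[X,U]=\{F\setminus U:F\in\cF,\ F\cap U=X\}.
\]
Part (a) of the next lemma is \cite[Lemma~2.2]{B19}. Part (b) is essentially a count used by Kupavskii \cite{Ku}.

\begin{lemma}\label{basic}
Let $\cF$ be hereditary with $\mu(\cF)\ge n$.
\begin{enumerate}
\item[(a)] If $X\in\cF$ and $X\subseteq U$, then $\cF[X,U]$ is hereditary and $\mu(\cF[X,U])\ge n-|U|$.
\item[(b)] Let $1\le k\le n$, and suppose that every member of $\cS\subseteq\cF^{(k)}$ contains $x$. Let $\cS^+$ consist of the members of $\cF^{(k)}$ that contain $S\setminus\{x\}$ for some $S\in\cS$. Then $|\cS|\le\frac kn|\cS^+|$.
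\end{enumerate}
\end{lemma}

\begin{proof}
(a) Heredity is clear. If $F\cap U=X$ and $D$ is a base containing $F$, then $X\cup(D\setminus U)\in\cF$. So $F\setminus U\subseteq D\setminus U\in\cF[X,U]$, and $|D\setminus U|\ge n-|U|$.

(b) Count the pairs $(S,F)\in\cS\times(\cS^+\setminus\cS)$ with $S\setminus\{x\}\subseteq F$. Each $S$ is in at least $n-k$ pairs, and each $F$ is in at most $k$. So $(n-k)|\cS|\le k(|\cS^+|-|\cS|)$.
\end{proof}

The next lemma is proved by splitting on one element. For related non-uniform results proved by such a splitting, see Frankl and Kupavskii \cite{FK}.

\begin{lemma}\label{density}
Let $\cF,\cG$ be hereditary with $\mu(\cF),\mu(\cG)\ge n\ge k+\ell$, where $k,\ell\ge0$. Suppose that every member of $\cA\subseteq\cF^{(k)}$ meets every member of $\cB\subseteq\cG^{(\ell)}$. Then the densities $a=|\cA|/|\cF^{(k)}|$ and $b=|\cB|/|\cG^{(\ell)}|$ satisfy $a+b\le1$. The inequality is strict if $n>k+\ell$ and $a,b>0$.
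\end{lemma}

\begin{proof}
Use induction on $k+\ell$. We may assume that $a,b>0$, which forces $k,\ell\ge1$. Since
\[
\sum_x|\cA(\{x\})|=k|\cA|=a\sum_x|\cF^{(k)}(\{x\})|,
\]
there is an element $x$ with $|\cA(\{x\})|\ge a|\cF^{(k)}(\{x\})|>0$. Let $p$ and $q$ be the proportions of members of $\cF^{(k)}$ and $\cG^{(\ell)}$ that contain $x$. By Lemma~\ref{basic}(b), $p\le k/n$ and $q\le\ell/n$. So $p,q<1$ and $p+q\le1$.

Let $a_1$ and $a_0$ be the densities of $\cA$ among the members of $\cF^{(k)}$ that contain $x$ and avoid $x$, respectively. Then $a_1\ge a\ge a_0$. Define $b_1,b_0$ in the same way, with $b_1=0$ if $q=0$.

By Lemma~\ref{basic}(a), the induction hypothesis applies to $\cF[\{x\},\{x\}]$ and $\cG[\emptyset,\{x\}]$ with parameters $n-1,k-1,\ell$. It gives $a_1+b_0\le1$. Similarly $a_0+b_1\le1$, this being trivial if $q=0$. Since $a=pa_1+(1-p)a_0$ and $b=qb_1+(1-q)b_0$,
\[
a+b=(1-q)(a_1+b_0)+q(a_0+b_1)-(1-p-q)(a_1-a_0)\le1.
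\]

Now let $n>k+\ell$, so that $p+q<1$. If $a_0=0$, the subtracted term is positive. If $b_0>0$, then $a_1+b_0<1$ by induction. In the remaining case $a_0>0$ and $qb_1=b>0$, so $q>0$ and $a_0+b_1<1$ by induction. In each case $a+b<1$.
\end{proof}

Taking $\cF=\cG$ and $k=\ell$ gives $|\cA|+|\cB|\le|\cF^{(k)}|$ whenever $\mu(\cF)\ge2k$. Kamat \cite{Ka} conjectured this for the independent sets of a graph. Borg \cite{B20} conjectured it for all hereditary families and proved it for large $\mu(\cF)$.

\begin{proof}[Proof of Theorem~\ref{lin}]
As in Section~\ref{short}, assume that $|\cA|\le|\cB|$ if $r=s$, and put $I=\bigcap_{A\in\cA}A$. It suffices to prove \eqref{goal}. Write $M=|\cA|+|\cB|$ and $\mu=\mu(\cH)$, so that $\mu\ge r+2s$. For each $R\in\cH^{(r)}$ the pair $(\{R\},N(R))$ is admissible, so $|N(R)|<M$.

\medskip\noindent
\emph{Step 1: $|\cB|\ge M/2$.}
We may assume that $r<s$. Fix $B\in\cB$. For any $s$-set $S$, there is a bijection $S\to B$ fixing $S\cap B$ pointwise. So the number of $r$-subsets of $S$ that $t$-intersect $B$ equals the number of $r$-subsets of $B$ that $t$-intersect $S$. Sum this equality over $S\in\cH^{(s)}$. Each member of $\cA$ lies in at least $\binom{\mu-r}{s-r}$ such sets $S$, so
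\[
\binom{\mu-r}{s-r}|\cA|\le\sum_{R\subseteq B,\ |R|=r}|N(R)|<\binom s{s-r}M.
\]
As $\mu-r\ge2s$, it follows that $|\cA|<M/2$.

\medskip\noindent
\emph{Step 2: for each $x\notin I$ there are $A_0\in\cA$ and $B_0\in\cB$ with $x\notin A_0\cup B_0$.}
Choose $A_0\in\cA$ avoiding $x$, and suppose that every member of $\cB$ contains $x$. In the notation of Lemma~\ref{basic}(b), we have $\cB^+\subseteq N(A_0)$. So $|\cB|\le\frac s\mu|N(A_0)|<M/2$, contrary to Step~1.

\medskip\noindent
\emph{Step 3: if $A_0\in\cA$, $B_0\in\cB$ and $U=A_0\cup B_0$, then $|A\cap B\cap U|\ge t$ for all $A\in\cA$ and $B\in\cB$.}
For $F\in\cH^{(r)}$, let $a(F)$ be the density of $\cA$ among the members of $\cH^{(r)}$ whose intersection with $U$ is $F\cap U$. Define $b(G)$ for $G\in\cH^{(s)}$ in the same way, using $\cB$. Then
\[
\sum_Fa(F)+\sum_Gb(G)=M,\qquad a(A_0)=b(B_0)=1.
\]
Call $(F,G)$ \emph{bad} if $a(F),b(G)>0$ and $|F\cap G\cap U|<t$. It suffices to show that no pair is bad.

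For a bad pair, put $X=F\cap U$ and $Y=G\cap U$. As $|X\cap Y|<t$, every member of $\cA[X,U]$ meets every member of $\cB[Y,U]$. Also $X\ne\emptyset$, because every member of $\cA$ meets $B_0$. Since $|U|\le r+s-t$,
\[
\mu-|U|\ge r+s>(r-|X|)+(s-|Y|).
\]
Lemmas~\ref{basic}(a) and~\ref{density}, applied to $\cH[X,U]$ and $\cH[Y,U]$, now give $a(F)+b(G)<1$.

Suppose that bad pairs exist, and let $\lambda\in(0,1)$ be the largest value of $a(F)+b(G)$ among them. We use the standard threshold rounding for independent sets in bipartite graphs. Choose $\theta$ uniformly from $(0,\lambda)$ and put
\[
\cA_\theta=\{F\in\cH^{(r)}:a(F)>\theta\},\qquad
\cB_\theta=\{G\in\cH^{(s)}:b(G)>\lambda-\theta\}.
\]
These families contain $A_0$ and $B_0$, respectively. If $F\in\cA_\theta$ and $G\in\cB_\theta$, then $a(F)$ and $b(G)$ are positive with sum greater than $\lambda$, so $|F\cap G\cap U|\ge t$. Thus $(\cA_\theta,\cB_\theta)$ is admissible. Its expected total size is
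\[
\sum_F\min\{1,a(F)/\lambda\}+\sum_G\min\{1,b(G)/\lambda\}.
\]
Each term is at least the corresponding $a(F)$ or $b(G)$, and is strictly larger for the members of a bad pair. So the expectation exceeds $M$, contrary to optimality.

\medskip\noindent
\emph{Step 4: \eqref{goal} holds.}
Otherwise, choose $A\in\cA$ and $B\in\cB$ with $|B\cap I|<t$ and, subject to this, with $|A\cap B|$ minimum. There is an element $x\in(A\cap B)\setminus I$. By Steps~2 and~3, $B\setminus\{x\}$ still $t$-intersects every member of $\cA$. Choose $y\notin A\cup B$ in a base containing $B$, and put $B'=(B\setminus\{x\})\cup\{y\}$. By optimality, $B'\in\cB$. But $|B'\cap I|<t$ and $|A\cap B'|<|A\cap B|$, a contradiction.
\end{proof}

Theorem~\ref{lin} gives the conjecture of \cite{B10} for $\mu(\cH)\ge2(r+s)-1$. We do not reach the conjectured threshold $r+s$.

\end{document}
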